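\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\bd}{\bar{\delta}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Fixed-point-free monodromies, knot Floer homology\\ and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $g\geq 3$, we construct hyperbolic fibered knots of genus $g$ in $S^3$ whose monodromies have no fixed points and whose volumes are arbitrarily large. They are plumbings of positive Hopf bands, and their knot Floer homology has rank one, like that of $T(2,2g+1)$, in the outer two thirds of the Alexander gradings. Together with a theorem of Farber--Reinoso--Wang, this determines the genera of the hyperbolic fibered knots whose next-to-top knot Floer group has rank one, and shows that each genus which occurs does so infinitely often. For infinitely many $g$, we also obtain such families with the Alexander polynomial of $T(2,2g+1)$.
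\end{abstract}

\section{Introduction}

The knot Floer homology of a fibered knot bounds the number of fixed points of its monodromy \cite{Ni1,GS}. In particular, the pseudo-Anosov monodromy of a hyperbolic L-space knot has none. In genus two this one property is enough to rule out hyperbolic L-space knots \cite{BHS,FRW}. This paper decides whether it forces nonexistence, finiteness, or at least a volume bound in any higher genus. It does not, even when much more of the knot Floer homology is prescribed. All Floer groups are taken over $\zz/2\zz$.

\begin{mainthm}\label{mainA}
For every $g\geq 3$ there is a sequence of hyperbolic fibered knots $K_N\subset S^3$ of genus $g$, with $\vol(S^3\setminus K_N)\to\infty$, such that
\[
\dim\HFK(K_N,i)=1\qquad\text{whenever }\lceil g/3\rceil<|i|\leq g.
\]
The fiber of each $K_N$ is a plumbing of positive Hopf bands, and its pseudo-Anosov monodromy has no interior fixed points.
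\end{mainthm}

The familiar hyperbolic knots with $\dim\HFK(K,g-1)=1$ are L-space knots \cite{HW} and prime positive braid knots \cite{CH}. There are finitely many positive braid knots of each genus, and the same is conjectured for L-space knots \cite{HW}. Infinite families of pseudo-Anosov maps without fixed points on a single surface were found by Los \cite{Los} and by Farber--Reinoso--Wang \cite{FRW}. However, \cite{FRW} goes on to prove that none of its maps is the monodromy of a knot in $S^3$. Our task is to keep the 3-manifold equal to $S^3$ while making the monodromy complicated and creating no short periodic orbits.

\begin{defn}
Following \cite{FRW}, we call a hyperbolic fibered knot \emph{fixed point free} if its pseudo-Anosov monodromy fixes no interior point of the fiber. We write $c(K)$ for the fractional Dehn twist coefficient of $K$.
\end{defn}

\subsection{Applications to fixed points of monodromies}

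Theorem B of \cite{FRW} states that a hyperbolic fibered knot of genus two in $S^3$ with $c(K)\neq 0$ is never fixed point free. We use that result to answer the following question completely.

\begin{que}\label{mainq}
For which $g$ does $S^3$ contain a hyperbolic, fixed point free knot of genus $g$ with $c(K)\neq 0$? For which $g$ does it contain infinitely many?
\end{que}

\begin{mainthm}\label{mainB}
For $g\geq 1$, the following are equivalent.
\begin{enumerate}
\item $g\geq 3$.
\item Some hyperbolic fibered knot $K\subset S^3$ of genus $g$ is fixed point free and has $c(K)\neq 0$.
\item Some hyperbolic fibered knot $K\subset S^3$ of genus $g$ has $\dim\HFK(K,g-1)=1$.
\item There are knots of arbitrarily large volume satisfying the conditions in both (2) and (3).
\end{enumerate}
\end{mainthm}

\subsection{Applications to the botany of L-space knots}

Hedden--Watson \cite{HW} conjectured that only finitely many L-space knots share an Alexander polynomial. One may try to deduce this from the known properties of such knots: they are fibered, strongly quasipositive and, if hyperbolic, fixed point free. Schmalian--Sivek \cite{SS} prove finiteness in each genus when all singularities of the monodromy have an even number of prongs. In the other direction, Misev \cite{Mis} showed that the first two properties do not suffice, by constructing infinitely many fibered, strongly quasipositive knots with the Alexander polynomial of $T(2,2g+1)$. His theorem gives no control of fixed points. We show that all three properties together still do not suffice.

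\begin{mainthm}\label{mainC}
Suppose that $g$ has an odd divisor $q\geq 5$. Then there are hyperbolic, fibered, strongly quasipositive, fixed point free knots $K_N\subset S^3$ of genus $g$ and unbounded volume such that
\[
\Delta_{K_N}=\Delta_{T(2,2g+1)}\qquad\text{and}\qquad \dim\HFK(K_N,i)=1\quad\text{for } g-2g/q<|i|\leq g.
\]
\end{mainthm}

\begin{rem}
We say nothing about Maslov gradings or about the middle Alexander gradings, and we do not claim that the $K_N$ are L-space knots. In particular, we settle neither the Hedden--Watson conjecture nor the existence of a hyperbolic L-space knot of genus three. Our results show that neither can be settled by the absence of fixed points alone.
\end{rem}

\subsection{Outline of the proof of Theorem \ref{mainA}}

As in \cite{BHS,FRW}, we view a fibered knot as the lift of a braid axis to the double cover of $S^3$ branched along an unknotted closed braid. Our braids have $2g+1$ strands. They are, up to one extra crossing, of the form $\delta^3w$, where $\delta$ is a rotation and $w$ is any braid on three adjacent strands.

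In Section \ref{unknotsec}, we show that $\delta^3w$ destabilizes to a 3-braid which differs from $w$ by a fixed factor. So the closure is an unknot for a large supply of $w$.

In Section \ref{periodsec}, we use the fact that $\delta^3$ moves the support of $w$ off itself for roughly $2g/3$ iterates. Whatever $w$ is, the only short periodic orbit then lies over the center of rotation. Because the number three is odd, this orbit has period two rather than one. This gives the statements about fixed points and Floer homology.

In Section \ref{hypsec}, we choose $w$ to move curves a long way in the curve graph of its support. This makes the monodromy pseudo-Anosov and the volume large. We carry out every step with an odd number $q$ in place of three, so as to prove Theorem \ref{mainC} at the same time.

\section{Background}

\subsection{Braids, double covers and Hopf plumbing}\label{braidbg}

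Braids and mapping classes are composed from right to left. Put $\delta_m=\sigma_1\sigma_2\cdots\sigma_{m-1}\in B_m$, so that
\begin{equation}\label{shift}
\delta_m\sigma_i\delta_m^{-1}=\sigma_{i+1}\qquad(1\leq i\leq m-2).
\end{equation}

Fix $g\geq 3$, and put $p=2g+1$ and $\delta=\delta_p$. We place $p$ marked points $z_j=\frac12e^{2\pi\sqrt{-1}\,j/p}$ in the unit disk, indexed by $j\in\zz/p\zz$. Let $a_j$ be the arc of the circle $|z|=\frac12$ from $z_j$ to $z_{j+1}$, and let $\sigma_j$ be the positive half twist along it. This also defines $\sigma_0$. The braid $\delta$ rotates the marked points by one step, and $\delta\sigma_j\delta^{-1}=\sigma_{j+1}$ for all $j\in\zz/p\zz$.

The double branched cover of the disk is the surface
\[
F=\{(z,y): y^2=z^p-2^{-p},\ |z|\leq 1\},
\]
which has genus $g$ and one boundary component. The preimage of $a_j$ is a curve $c_j$, and $\sigma_j$ lifts to the right-handed Dehn twist $T_j$ about $c_j$. The curves $c_j$ fill $F$. We use the same letter for a braid and for its lift to a mapping class of $F$. The open book $(F,\beta)$ describes the double cover of $S^3$ branched along the closure of $\beta$, and its binding is the preimage of the braid axis. See \cite{FM} for these facts.

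Write $\beta\rightsquigarrow\beta'$ if $\beta'$ is obtained from $\beta$ by conjugations and positive Markov destabilizations. A positive Markov stabilization lifts to the plumbing of a positive Hopf band. Therefore, if $\beta\rightsquigarrow 1\in B_1$, then $(F,\beta)$ is an open book of $S^3$ whose page is a plumbing of positive Hopf bands. It supports the tight contact structure, so its binding is strongly quasipositive \cite{Hed}.

\subsection{Periodic points and knot Floer homology}

Each interior fixed point of a pseudo-Anosov map is an essential Nielsen class. This gives the following.

\begin{thm}[\cite{BKi,JG}]\label{nielsen}
If a pseudo-Anosov map of a compact surface is freely isotopic to a homeomorphism without fixed points, then it has no interior fixed points.
\end{thm}

For the higher periods we use two results of Colin--Ghiggini--Honda. The first identifies knot Floer homology with the sutured embedded contact homology of the knot exterior, respecting the Alexander grading \cite{CGH2}. The second describes the latter in terms of an open book \cite[\S10]{CGH1}. We need only the generators of the resulting complex. The \emph{degree} of a closed orbit is its intersection number with a fiber.

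\begin{thm}[Colin--Ghiggini--Honda]\label{cgh}
Let $K\subset S^3$ be a fibered knot of genus $g$, and let $k\geq 0$. Suppose that the exterior of $K$ carries a contact form whose Reeb flow is positively transverse to the fibers, and for which the boundary is a negative Morse--Bott torus foliated by meridians. Suppose that the interior closed orbits of degree at most $k$ are nondegenerate. Then $\HFK(K,g-k)$ has the same dimension as the homology of a complex whose generators are the formal products
\[
\gamma_1^{m_1}\cdots\gamma_n^{m_n}\,\mathbf{h}^{e},\qquad e\in\{0,1\},\qquad e+\sum_j m_j\deg\gamma_j=k.
\]
Here the $\gamma_j$ are distinct simple interior orbits, $m_j\geq 1$, and $m_j=1$ if $\gamma_j$ is hyperbolic. The symbol $\mathbf{h}$ stands for one meridional orbit on the boundary.
\end{thm}

For monodromies without interior singularities, a related count of the orbits of least period is due to Alfieri--Tsang \cite{AT}.

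\subsection{Subsurface projections and volume}

Subsurfaces of $F$ are connected, essential, non-annular, and taken up to isotopy. Multicurves have no trivial or boundary-parallel components. A multicurve \emph{cuts} a subsurface $Z$ if its projection $\pi_Z$ to the curve graph of $Z$ is nonempty. Otherwise it \emph{misses} $Z$. For two multicurves which cut $Z$, put
\[
d_Z(\gamma,\gamma')=\operatorname{diam}\big(\pi_Z(\gamma)\cup\pi_Z(\gamma')\big).
\]
Two subsurfaces \emph{overlap} if they are neither disjoint nor nested. In that case the boundary of each cuts the other. Let $d_{\mathcal P}$ be the distance in the pants graph of $F$.

\begin{thm}[Masur--Minsky, Behrstock, Brock]\label{mmthm}
There are positive constants $A,B,M,\kappa$, depending only on $F$, with the following properties.
\begin{enumerate}
\item[(a)] If $\gamma$ and $\gamma'$ cut $Z$ and $i(\gamma,\gamma')=0$, then $d_Z(\gamma,\gamma')\leq B$ \cite{MM2}.
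\item[(b)] If $Z$ and $Z'$ overlap and $\gamma$ cuts both, then $\min\{d_Z(\gamma,\del Z'),d_{Z'}(\gamma,\del Z)\}\leq B$ \cite{Beh}.
\item[(c)] For pants decompositions $P$ and $P'$, the sum of those $d_Z(P,P')$ which are at least $M$ is at most $A\,d_{\mathcal P}(P,P')+A$ \cite{MM2}.
\item[(d)] If $h$ is pseudo-Anosov, then the volume of its mapping torus is at least $\kappa\lim_{n\to\infty}\frac1n d_{\mathcal P}(P,h^nP)$ \cite{Br1,Br2}.
\end{enumerate}
\end{thm}

\section{A family of braids with unknotted closure}\label{unknotsec}

For the rest of the paper, $q\geq 3$ is an odd integer with $2q<p$, and we assume that one of the following holds.
\begin{quote}
Case 1: $q$ does not divide $p$. We put $\rho=\delta^q$.

Case 2: $q=3$ and $3$ divides $p$, so that $p\geq 9$. We put $\rho=\sigma_0\delta^3$.
\end{quote}
The choice $q=3$ is available for every $g\geq 3$. The extra crossing in Case 2 is needed only for hyperbolicity. We regard $B_q$ as the subgroup $\langle\sigma_1,\dots,\sigma_{q-1}\rangle$ of $B_p$, and we put $\bd=\sigma_{q-1}\cdots\sigma_1$.

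\begin{prop}\label{destab}
There is a braid $\varepsilon\in B_q$ such that $\rho w\rightsquigarrow\varepsilon w$ for every $w\in B_q$. In Case 1 we may take $\varepsilon=\bd^{\,p}$.
\end{prop}

The proof repeats a single destabilization, which is familiar from the study of twisted torus knots (compare \cite{BKo}).

\begin{lem}\label{onestep}
If $q\leq r<m$ and $W\in B_r$, then
\[
\delta_m^qW\rightsquigarrow\delta_{m-1}^q\,(\sigma_{r-1}\sigma_{r-2}\cdots\sigma_{r-q+1})\,W .
\]
\end{lem}

\begin{proof}
Starting from $\delta_m=\delta_{m-1}\sigma_{m-1}$, induction and \eqref{shift} give
\begin{equation}\label{power}
\delta_m^j=\delta_{m-1}^j\,\sigma_{m-1}\sigma_{m-2}\cdots\sigma_{m-j}\qquad(1\leq j\leq m-1).
\end{equation}
Conjugation by $\delta_m^{m-1-r}$ takes $\delta_m^qW$ to $\delta_m^qW'$, where $W'$ is $W$ with all indices raised by $m-1-r$. The largest index in $W'$ is at most $m-2$. So after substituting \eqref{power}, the letter $\sigma_{m-1}$ occurs exactly once, with positive sign. Destabilizing leaves $\delta_{m-1}^q\sigma_{m-2}\cdots\sigma_{m-q}W'$. Finally, conjugate by a power of $\delta_{m-1}$ to lower the indices by $m-1-r$.
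\end{proof}

\begin{proof}[Proof of Proposition \ref{destab}]
\textbf{Case 1.} Apply Lemma \ref{onestep} with $r=q$ a total of $p-q$ times. Since $\delta_q^q=\bd^{\,q}$ is the full twist, we obtain
\[
\delta^qw\rightsquigarrow\delta_q^q\,\bd^{\,p-q}w=\bd^{\,p}w.
\]

\textbf{Case 2.} Put $w'=\delta w\delta^{-1}\in\langle\sigma_2,\sigma_3\rangle$. Then $\rho w$ is conjugate to $\sigma_1\delta^3w'$, and hence to $\delta^3w'\sigma_1$. Repeated use of Lemma \ref{onestep} with $r=4$ gives
\[
\rho w\rightsquigarrow\delta_4^3(\sigma_3\sigma_2)^{p-4}w'\sigma_1 .
\]
By \eqref{power}, we have $\delta_4^3=(\sigma_2\sigma_1)^3\sigma_3\sigma_2\sigma_1=\sigma_3\sigma_2\sigma_1(\sigma_3\sigma_2)^3$. Move the last $\sigma_1$ to the front, and use $\sigma_1\sigma_3\sigma_2\sigma_1=\sigma_3\sigma_2\sigma_1\sigma_2$. The result is
\[
\sigma_3\sigma_2\sigma_1\sigma_2(\sigma_3\sigma_2)^{p-1}w',
\]
in which $\sigma_1$ occurs exactly once. We may therefore remove the first strand. (Conjugation by the half twist turns this into an ordinary destabilization.) After renumbering, we obtain $\varepsilon w$ with $\varepsilon=\sigma_2\sigma_1^2(\sigma_2\sigma_1)^{p-1}$.
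\end{proof}

For $v\in B_q$ and $N\geq 0$, we now define
\begin{equation}\label{family}
w_N=\varepsilon^{-1}v^N\,\bd\,v^{-N},\qquad h_N=\rho\,w_N .
\end{equation}
The braid $v$ will be chosen in Section \ref{hypsec}.

\begin{cor}\label{sphere}
The open book $(F,h_N)$ is an open book of $S^3$. Its binding $K_N$ is a strongly quasipositive fibered knot of genus $g$, whose fiber is a plumbing of positive Hopf bands.
\end{cor}

\begin{proof}
We have $h_N\rightsquigarrow\varepsilon w_N=v^N\bd v^{-N}\rightsquigarrow\bd\rightsquigarrow 1\in B_1$. Now apply subsection \ref{braidbg}.
\end{proof}

\begin{ex}
For $g=3$ and $q=3$, we may take $v=\sigma_1\sigma_2^{-1}$. The resulting 7-braids are
\[
(\sigma_1\cdots\sigma_6)^3\,(\sigma_2\sigma_1)^{-7}\,(\sigma_1\sigma_2^{-1})^N\,\sigma_2\sigma_1\,(\sigma_1\sigma_2^{-1})^{-N}.
\]
\end{ex}

\section{Periodic points of the lifted braids}\label{periodsec}

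Put $J=\lfloor 2g/q\rfloor$. Since $2q<p$, we have $J\geq 2$. This section proves the following.

\begin{prop}\label{floer}
For every $v$ and $N$, we have $\dim\HFK(K_N,i)=1$ for $g-J<|i|\leq g$. If $h_N$ is pseudo-Anosov, then $K_N$ is fixed point free.
\end{prop}

\subsection{An explicit representative}

Away from $z=0$, define $s\in\rr/p\zz$ by $\arg z=2\pi s/p$. The collar $C=\{|z|\geq 3/4\}\subset F$ has coordinates $(r,\tilde s)$, where $r=|z|$ and $\tilde s\in\rr/2p\zz$ lifts $s$. Consider the periodic map
\[
\phi(z,y)=(e^{2\pi\sqrt{-1}\,q/p}z,\,-y).
\]
When $z$ turns continuously through the angle $2\pi q/p$ inside the collar, $z^p-2^{-p}$ winds $q$ times around the origin. So $y$ is multiplied by $(-1)^q=-1$. It follows that $\phi$ acts on $C$ by $\tilde s\mapsto\tilde s+q$.

Choose a $\phi$-invariant area form $\omega$ which equals $dr\wedge d\tilde s$ on $C$. Let $f_0$ agree with $\phi$ outside $C$, and let it be $(r,\tilde s)\mapsto(r,\tilde s+\theta(r))$ on $C$. Here $\theta$ equals $q$ near $r=3/4$, takes values in $(0,q]$ for $r<1$, and is a positive multiple of $1-r$ near $r=1$. Then $f_0$ preserves $\omega$ and represents the lift of $\delta^q$.

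Put $\eta=1/10$ and $U=\{1/4<|z|<3/4\}\subset F$. Let $Y\subset U$ be the preimage of a thin disk around $a_1\cup\dots\cup a_{q-1}$, chosen so that $s\in[1-\eta,q+\eta]$ on $Y$. It has genus $(q-1)/2$ and one boundary component. Let $X\subset U$ be an annulus around $c_0$ on which $s\in[-\eta,1+\eta]$. We represent $w=w_N$ and $T_0$ by area-preserving maps supported in $Y$ and $X$, respectively. Then $h_N$ is represented by
\[
f=f_0\circ w\quad\text{in Case 1},\qquad\qquad f=T_0\circ f_0\circ w\quad\text{in Case 2}.
\]
The two points of $F$ over $z=0$ are exchanged by $f$. We call this orbit $\alpha$.

\begin{lem}\label{periods}
Every periodic orbit of $f$ in the interior of $F$, other than $\alpha$, has period at least $J$.
\end{lem}

\begin{proof}
Let $k$ be the period. We will show that $qk\geq p-q$. This suffices, because $\lceil(p-q)/q\rceil=\lfloor(p-1)/q\rfloor=J$.

The set $U$ is invariant. Outside $U$ and away from $\alpha$ and $\del F$, each iterate increases $s$ by an amount in $(0,q]$. So for an orbit outside $U$ we have $qk\geq p$.

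Now suppose that the orbit lies in $U$. Pass to the infinite cyclic cover of $U$ on which $s$ is real valued. Lift $f_0$ so that it adds $q$ to $s$, and lift $w$ and $T_0$ to maps supported in the preimages of $Y$ and $X$. We say that a step of the orbit has \emph{type I} if it begins in $Y$, and, in Case 2, that it has \emph{type II} if it ends in $X$. No step has both types: in Case 2 we have $s\in[4-\eta,6+\eta]$ on $f_0(Y)$, and $p\geq 9$. The change in $s$ during one step is
\begin{itemize}
\item within $q-1+2\eta$ of $q$, for a step of type I;
\item within $1+2\eta$ of $3$, for a step of type II;
\item exactly $q$, for any other step.
\end{itemize}
In particular $s$ is strictly increasing. Over one period it increases by $np$, for some integer $n\geq 1$.

A step which begins in the lift of $Y$ over $[1-\eta,q+\eta]$ ends at $s\geq q+1-\eta>q+\eta$. So at most one step begins in any given lift of $Y$. A step of type II increases $s$ by at least $2-2\eta$, which exceeds the width $1+2\eta$ of $X$. So at most one step ends in any given lift of $X$. Consequently, one period contains at most $n$ steps of each type, and
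\[
np\leq qk+n(q-1+2\eta)+n(1+2\eta)=qk+n(q+4\eta).
\]
Thus $qk\geq p-q-4\eta$. Since $4\eta<1$, we conclude that $qk\geq p-q$.
\end{proof}

\subsection{The proof of Proposition \ref{floer}}

\begin{proof}[Proof of Proposition \ref{floer}]
First replace $\theta$ by the constant function $q$. This changes $f$ by a free isotopy. The new map has no fixed points on $C$, and it has none elsewhere by Lemma \ref{periods}, since $J\geq 2$. The second assertion therefore follows from Theorem \ref{nielsen}.

For the first assertion, we realize the original $f$ as the return map of a Reeb flow. Choose a primitive $\lambda$ of $\omega$ which equals $(r+\text{const})\,d\tilde s$ on $C$. The form $f^*\lambda-\lambda$ is closed. By Corollary \ref{sphere}, the map $f^*-1$ on $H^1(F;\rr)$ has determinant $\pm\Delta_{K_N}(1)=\pm1$. Since $\del F$ is connected, every class in $H^1(F;\rr)$ has a representative vanishing on $C$. After adding such a representative to $\lambda$, we may assume that $f^*\lambda-\lambda=d\tau$ for a positive function $\tau$.

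The contact form $dt+\lambda$ on $F\times\rr$ is invariant under $(x,t)\mapsto(f(x),t-\tau(x))$. It descends to the exterior of $K_N$, with Reeb field $\del_t$ and return map $f$. The boundary is foliated by meridians, and it is Morse--Bott because $\theta'(1)\neq 0$. We need not keep track of its sign. Indeed, replacing $f$ by $f^{-1}$ reverses that sign and mirrors the knot, which changes neither the periodic orbits nor the dimensions in question.

Let $0\leq k<J$. By Lemma \ref{periods}, the only interior orbits of degree at most $k$ are covers of $\alpha$. Near $\alpha$, the map $f^{2m}$ is a rotation through $2\pi\cdot 2mq/p$. For $0<2m\leq k$ we have $0<2mq<p$, so these covers are nondegenerate and elliptic. The generators in Theorem \ref{cgh} are therefore the products $\alpha^m\mathbf{h}^e$ with $m\geq 0$, $e\in\{0,1\}$ and $2m+e=k$. There is exactly one of these. Hence $\dim\HFK(K_N,g-k)=1$. The negative gradings follow from the symmetry of knot Floer homology.
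\end{proof}

\section{Hyperbolicity and volume}\label{hypsec}

It remains to prove the following.

\begin{prop}\label{hyp}
Suppose that $v\in B_q$ lifts to a pseudo-Anosov mapping class of $Y$. Then $h_N$ is pseudo-Anosov for all large $N$, and $\vol(S^3\setminus K_N)\to\infty$.
\end{prop}

The method of following a chain of overlapping subsurfaces with Behrstock's inequality is standard; see for instance \cite{CLM}. What is particular to our situation is contained in the next subsection.

\subsection{The translates of $Y$}

\begin{lem}\label{fill}
Every nonempty $\rho$-invariant multicurve cuts $Y$.
\end{lem}

\begin{proof}
Suppose that $\gamma$ is invariant and misses $Y$, so that $i(\gamma,c_j)=0$ for $1\leq j\leq q-1$. We will show that $i(\gamma,c_j)=0$ for all $j$. This is a contradiction, since the $c_j$ fill $F$.

\textbf{Case 1.} Here $\rho(c_j)=c_{j+q}$. Since $\gcd(p,q)<q$, every residue modulo $p$ differs from one of $1,\dots,q-1$ by a multiple of $q$, and the claim follows.

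\textbf{Case 2.} Write $p=3n$. The twist $T_0$ fixes $c_4,c_7,\dots,c_{p-2}$. So $\rho^j(c_1)=c_{3j+1}$ for $0\leq j<n$, and $\rho^n(c_1)=T_0(c_1)$. Thus $\gamma$ is disjoint from both $c_1$ and $T_0(c_1)$, and hence from $T_1T_0(c_1)=c_0$. It follows that $\gamma$ is fixed by $T_0$, and therefore by $\delta^3$. As it is disjoint from $c_0$, $c_1$ and $c_2$, it is disjoint from every $c_j$.
\end{proof}

\begin{lem}\label{firstreturn}
There is an integer $k\geq 1$ such that $\rho^j(Y)$ is disjoint from $Y$ for $0<j<k$, while $\rho^k(Y)$ overlaps $Y$.
\end{lem}

\begin{proof}
If every $\rho^j(Y)$ were equal to or disjoint from $Y$, then the curves $\rho^j(\del Y)$ would form an invariant multicurve missing $Y$. This contradicts Lemma \ref{fill}. So there is a least $k\geq 1$ for which $\rho^k(Y)$ is not disjoint from $Y$, and for the same reason $\rho^k(Y)\neq Y$. Homeomorphic subsurfaces cannot be properly nested, so the two overlap.
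\end{proof}

Note that $k$ does not depend on $N$. Put $Z_j=h_N^{jk}(Y)$ for $j\in\zz$. The map $w_N$ preserves $Y$ and every subsurface disjoint from $Y$. Lemma \ref{firstreturn} therefore gives
\[
Z_0=Y,\qquad Z_1=\rho^k(Y),\qquad Z_{-1}=w_N^{-1}\rho^{-k}(Y).
\]
Consecutive $Z_j$ overlap, and the number
\[
L_N=d_{Z_j}(\del Z_{j-1},\del Z_{j+1})=d_Y\big(\rho^{-k}(\del Y),\,w_N\rho^k(\del Y)\big)
\]
is independent of $j$.

\begin{lem}\label{large}
$L_N\to\infty$ as $N\to\infty$.
\end{lem}

\begin{proof}
Fix a vertex $x$ of the curve graph of $Y$. By \eqref{family}, the number $L_N$ differs by a bounded amount from
\[
d_Y(x,v^N\bd v^{-N}x)=d_Y(v^{-N}x,\bd v^{-N}x).
\]
The curve graph is Gromov hyperbolic, and $v$ acts on it loxodromically \cite{MM1}. So $v^{-N}x$ converges to a boundary point $\xi$, the repelling lamination of $v$ \cite{Kl}. It suffices to show that $\bd\xi\neq\xi$.

Suppose otherwise. The stabilizer of $\xi$ is virtually cyclic \cite{McC}, so $\bd$ commutes with a nonzero power of $v$. Regard $Y$ as a once-punctured surface. Then $\bd$ has order $2q$, and its quotient is a sphere with one puncture and two cone points, of orders $2$ and $q$. Thus $\bd$ has exactly one fixed point in the Teichm\"uller space of $Y$. A nonzero power of $v$ must fix that point too, which is impossible for a pseudo-Anosov class.
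\end{proof}

\subsection{The proof of Proposition \ref{hyp}}

We take $N$ so large that $L=L_N>2(B+M)$, with $B$ and $M$ as in Theorem \ref{mmthm}.

\begin{lem}\label{chain}
If $i\neq j$, then $\del Z_i$ cuts $Z_j$. In particular, the $Z_j$ are pairwise distinct. Moreover,
\[
d_{Z_j}(\del Z_i,\del Z_{j-1})\leq B\ \text{ if } i<j,\qquad\qquad d_{Z_j}(\del Z_i,\del Z_{j+1})\leq B\ \text{ if } i>j.
\]
\end{lem}

\begin{proof}
By symmetry we may assume $i<j$, and we induct on $j$. The case $j=i+1$ holds by Theorem \ref{mmthm}(a). If the claim holds for $j$, then
\[
d_{Z_j}(\del Z_i,\del Z_{j+1})\geq L-B>B.
\]
By Theorem \ref{mmthm}(a), the curve $\del Z_i$ intersects $\del Z_{j+1}$, so it cuts $Z_{j+1}$. Theorem \ref{mmthm}(b) then gives $d_{Z_{j+1}}(\del Z_i,\del Z_j)\leq B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyp}]
The $Z_j$ are distinct, so $h_N$ is not periodic. Suppose that it preserves a nonempty multicurve $\gamma$. If $\gamma$ missed $Y$, it would be fixed by $w_N$ and hence by $\rho$, contrary to Lemma \ref{fill}. So $\gamma$ cuts $Y$, and by invariance it cuts every $Z_j$.

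The numbers $d_{Z_j}(\gamma,\del Z_{j-1})$ and $d_{Z_j}(\gamma,\del Z_{j+1})$ do not depend on $j$, and their sum is at least $L$. Suppose that the first is at least $L/2$. Then Lemma \ref{chain} gives
\[
d_{Z_j}(\gamma,\del Y)\geq L/2-B>M\qquad\text{for all } j>0.
\]
If instead the second is at least $L/2$, the same inequality holds for all $j<0$. Extend $\gamma$ and $\del Y$ to two pants decompositions. In either case the sum in Theorem \ref{mmthm}(c) is infinite, which is a contradiction. So $h_N$ is pseudo-Anosov, and $K_N$ is hyperbolic \cite{Th2}.

Now let $P$ be a pants decomposition containing $\del Y$. For $0<j<n$, Lemma \ref{chain} gives
\[
d_{Z_j}(P,h_N^{nk}P)\geq d_{Z_j}(\del Z_0,\del Z_n)\geq L-2B>M.
\]
By Theorem \ref{mmthm}(c), we have $A\,d_{\mathcal P}(P,h_N^{nk}P)+A\geq(n-1)(L-2B)$. Letting $n\to\infty$ and applying Theorem \ref{mmthm}(d), we find
\[
\vol(S^3\setminus K_N)\geq\frac{\kappa\,(L_N-2B)}{Ak}.
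\]
This tends to infinity by Lemma \ref{large}.
\end{proof}

\subsection{The proofs of Theorems \ref{mainA}, \ref{mainB} and \ref{mainC}}

\begin{proof}[Proof of Theorem \ref{mainA}]
Take $q=3$ and $v=\sigma_1\sigma_2^{-1}$. Then $Y$ is a one-holed torus, and $v$ acts on $H_1(Y)$ with trace $3$, so it is pseudo-Anosov on $Y$. Discard finitely many $N$, and combine Corollary \ref{sphere} with Propositions \ref{floer} and \ref{hyp}. The range of gradings is as stated because $g-\lfloor 2g/3\rfloor=\lceil g/3\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Suppose that $g\geq 3$. Then $g-1>\lceil g/3\rceil$, so the knots of Theorem \ref{mainA} have next-to-top rank one. They support the tight contact structure and have pseudo-Anosov monodromy, so $c(K_N)>0$ by \cite{HKM}. Thus (1) implies (4), and (4) clearly implies (2) and (3).

The only hyperbolic fibered knot of genus one is the figure-eight knot, which has $c(K)=0$ and next-to-top rank three. In genus two, (2) fails by \cite[Theorem B]{FRW}. Finally, let $K$ be a genus-two knot as in (3). Its monodromy is left- or right-veering by \cite[Theorem A.1]{Ni2}, so $c(K)\neq 0$ by \cite{HKM}. It is fixed point free by \cite{Ni1,GS}; see also \cite[\S2]{SS}. So $K$ would satisfy (2), and (3) fails as well.
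\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
Since $q$ divides $g$, we have $2q<p$ and $\gcd(p,q)=1$. We are thus in Case 1, with $\varepsilon=\bd^{\,p}$ and $J=2g/q$.

Let $b$ be the boundary of a neighborhood of $c_1\cup c_2$. This curve is separating, and it is essential and non-peripheral in $Y$ because $q\geq 5$. The Dehn twist $T_b$ is the lift of $(\sigma_1\sigma_2)^6$. The braid $u=\sigma_1\sigma_2^{-1}\cdots\sigma_{q-2}\sigma_{q-1}^{-1}$ is pseudo-Anosov on $Y$ by Penner's construction \cite{FM}. So for large $n$, the curves $b$ and $b'=u^n(b)$ fill $Y$. By Thurston's construction \cite{Th1}, the class $v=T_bT_{b'}^{-1}$ is pseudo-Anosov on $Y$. It comes from $B_q$, and it acts trivially on $H_1(F)$.

For this $v$, Corollary \ref{sphere} and Propositions \ref{floer} and \ref{hyp} give everything except the Alexander polynomial. On $H_1(F)$, the class $w_N$ acts in the same way as
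\[
\bd^{\,1-p}=(\bd^{\,2q})^{-g/q}=T_{\del Y}^{-g/q},
\]
that is, trivially. So $\Delta_{K_N}$ is the characteristic polynomial of $\delta^q$. The lift of $\delta$ is the monodromy of $T(2,p)$, whose eigenvalues are the roots of $(t^p+1)/(t+1)$. Since $q$ is coprime to $2p$, taking $q$-th powers permutes these roots. Hence $\Delta_{K_N}=\Delta_{T(2,2g+1)}$.
\end{proof}

\end{document}
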